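\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\title{A short proof of the asymptotic bound for connected hypergraphs without long Berge paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\H{o}ri, Methuku, Salia, Tompkins and Vizer found the asymptotic size of a largest connected $r$-uniform hypergraph with $n$ vertices and no Berge path of length $k$. This note gives a short proof of their theorem which uses only K\H{o}nig's matching theorem and a longest path. The proof yields the exact coefficient of $n$ for every $k\ge 2r+1$.
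\end{abstract}

\section{Introduction}

A \emph{Berge path} of length $k$ in a hypergraph $\h$ is a sequence $v_1,h_1,v_2,\dots,h_k,v_{k+1}$ of distinct vertices $v_i$, its \emph{basic vertices}, and distinct hyperedges $h_i\supseteq\{v_i,v_{i+1}\}$. The \emph{incidence graph} of $\h$ has a node for each vertex and each hyperedge, and joins $v$ to $h$ when $v\in h$. Thus Berge paths are the paths of the incidence graph with both ends in $V(\h)$. We say that $\h$ is \emph{connected} if any two vertices are joined by a Berge path or, equivalently, if the incidence graph is connected. Throughout, we write
\[
t=\floor{\frac{k-1}{2}}.
\]

Erd\H{o}s and Gallai \cite{EG} showed that an $n$-vertex graph without a path of length $k$ has at most $(k-1)n/2$ edges. The problem for connected graphs was solved by Kopylov \cite{Kopylov} and by Balister, Gy\H{o}ri, Lehel and Schelp \cite{BGLS}. Luo \cite{Luo} extended the solution from edges to cliques.

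\begin{theorem}[Luo]\label{luo}
For $n>k\ge4$ and $s\ge2$, the number of $s$-cliques in a connected $n$-vertex graph without a path of length $k$ does not exceed
\[
\max_{a\in\{1,t\}}\left\{\binom{k-a}{s}+(n-k+a)\binom{a}{s-1}\right\}.
\]
\end{theorem}

The following hypergraph version of the Erd\H{o}s--Gallai bound was proved in \cite{GKL} for $k>r+1$ and in \cite{DGMT} for $k=r+1$.

\begin{theorem}[Gy\H{o}ri--Katona--Lemons; Davoodi--Gy\H{o}ri--Methuku--Tompkins]
For $k>r\ge3$, an $r$-uniform hypergraph with $n$ vertices and more than $\frac nk\binom kr$ hyperedges has a Berge path of length $k$.
\end{theorem}

Disjoint complete hypergraphs on $k$ vertices show that this is sharp. Gy\H{o}ri, Methuku, Salia, Tompkins and Vizer \cite{GMSTV} discovered that connectivity lowers the bound asymptotically by a factor of $2^{r-1}/r$. Their theorem is the subject of this note.

\begin{theorem}[Gy\H{o}ri--Methuku--Salia--Tompkins--Vizer]\label{main}
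Fix $r\ge2$. Among the connected $r$-uniform hypergraphs with $n$ vertices and no Berge path of length $k$, let $\h_{n,k}$ have the most hyperedges. Then
\[
\lim_{k\to\infty}\lim_{n\to\infty}\frac{\abs{E(\h_{n,k})}}{k^{r-1}n}=\frac{1}{2^{r-1}(r-1)!}.
\]
\end{theorem}

The original proof relies on the Erd\H{o}s--Gallai bound, on Theorem \ref{luo}, and on Luo's clique bound for graphs without long cycles. For $r\ge3$ and large $n$, the exact value of $\abs{E(\h_{n,k})}$ was later found, by considerably longer arguments, by F\"uredi, Kostochka and Luo \cite{FKLconn} for $k\ge4r$, by Gy\H{o}ri, Salia and Zamora \cite{GSZ} for $k\ge2r+13$, by Zhao, Gerbner and Zhou \cite{ZGZ} for $k\ge2r+1$, and by Li and Luo \cite{LL} for $r+2\le k\le 2r$.

We use none of these results. We show directly that, for $n\ge k\ge2r+1$,
\begin{equation}\label{bounds}
\binom{t}{r-1}(n-t)\le\abs{E(\h_{n,k})}\le\binom{t}{r-1}n+\binom kr+\binom k2+k.
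\end{equation}
This does not recover the exact additive constant, but it shows that the inner limit in Theorem \ref{main} exists and equals $\binom{t}{r-1}/k^{r-1}$. As $t/k\to1/2$, the theorem follows.

The lower bound in \eqref{bounds} comes from the construction in \cite{GMSTV}. Fix a set $A$ of $t$ vertices and take all $r$-sets with exactly one vertex outside $A$. Each vertex of $A$ shares a hyperedge with each vertex outside $A$, so this hypergraph is connected. Of any two consecutive basic vertices of a Berge path, at least one is in $A$, so the path has at most $2t+1\le k$ basic vertices.

For the upper bound, the closest earlier work is \cite{ZGZ}. Like its authors, we use the reduction to a red-blue graph due to F\"uredi, Kostochka and Luo \cite{FKL} and to Gerbner, Methuku and Palmer \cite{GMP}; this is Lemma \ref{redblue} below. The estimate \eqref{loss} also appears in \cite{ZGZ}. The difficulty is that the red-blue graph need not be connected. In \cite{ZGZ} this is handled by classifying its components and applying a Kopylov-type theorem of Ai, Lei, Ning and Shi \cite{ALNS}.

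Our simplification is to set aside a longest Berge path \emph{before} forming the graph. All vertices off this path can then be deleted one by one, each with degree at most $t$ (Lemma \ref{degree}). This replaces both the analysis of components and the extremal theorems for graphs. The individual moves are familiar. Deleting vertices of small degree is Kopylov's method \cite{Kopylov}, which Luo \cite{Luo} used to count cliques. Case 1 of Lemma \ref{degree} is a standard longest path argument. Case 2 adapts the observation in \cite{GMSTV} that two disjoint long cycles can be joined into a long path. Li and Luo \cite{LL} carry out such joinings in the incidence graph, after setting aside a longest Berge cycle.

\section{Proof of Theorem \ref{main}}

It remains to prove the upper bound in \eqref{bounds}. Let $k\ge2r+1$, so that $t\ge r$, and let $\h=\h_{n,k}$. Fix a longest Berge path
\[
P=v_1,h_1,v_2,\dots,h_{p-1},v_p
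\]
in $\h$, and note that $p\le k\le 2t+2$. Put $S=\{v_1,\dots,v_p\}$ and $\E=E(\h)\setminus\{h_1,\dots,h_{p-1}\}$.

We first replace $\E$ by a graph with red and blue edges. The \emph{weight} of such a graph is the number of red edges plus the number of $r$-cliques all of whose edges are blue. We need K\H{o}nig's theorem \cite{Konig}: if $M$ is a maximum matching in a bipartite graph, then some set of $\abs{M}$ nodes meets every edge of the graph.

\begin{lemma}[\cite{FKL,GMP}]\label{redblue}
There are a red-blue graph $G$ on $V(\h)$ of weight at least $\abs{\E}$ and an injection $\varphi\colon E(G)\to\E$ with $e\subseteq\varphi(e)$ for all $e\in E(G)$.
\end{lemma}

\begin{proof}
Form a bipartite graph by joining each pair of vertices to the members of $\E$ containing it. Take a maximum matching $M$ and a set $K$ of $\abs M$ nodes meeting every edge; then $K$ consists of one end of each edge of $M$. Let the edges of $G$ be the matched pairs, and let $\varphi(e)$ be the partner of $e$. Color $e$ blue if $e\in K$, and red if $\varphi(e)\in K$. The members of $\E$ in $K$ correspond to the red edges. Every other member of $\E$ has all its pairs in $K$, so it is the vertex set of a blue $r$-clique.
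\end{proof}

Through $\varphi$, edges of $G$ may be combined with pieces of $P$ to form Berge paths, and no hyperedge will be repeated. From now on, neighbors are taken in $G$, regardless of color.

\begin{lemma}\label{degree}
Every nonempty set $U\subseteq V(\h)\setminus S$ contains a vertex with at most $t$ neighbors in $U\cup S$.
\end{lemma}

\begin{proof}
Let $Q$ be a longest path in $G[U]$, with $q\ge1$ vertices, and let $x$ be an end of $Q$. All neighbors of $x$ in $U$ lie on $Q$. We show that $x$ has the required property.

\medskip
\noindent\emph{Case 1: $x$ has a neighbor in $S$.}
If $v_i$ is a neighbor of $x$, we can follow $P$ from either end to $v_i$, step to $x$, and traverse $Q$. Since $P$ is longest, $i+q\le p$ and $(p-i+1)+q\le p$. So $i$ is one of the $p-2q$ indices $q+1,\dots,p-q$. Moreover, $x$ is not adjacent to both $v_i$ and $v_{i+1}$, since inserting $x$ between them would lengthen $P$. Hence the number of neighbors of $x$ in $U\cup S$ is at most
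\[
(q-1)+\frac{p-2q+1}{2}=\frac{p-1}{2}<t+1.
\]

\noindent\emph{Case 2: $x$ has no neighbor in $S$.}
Suppose that $x$ has at least $t+1$ neighbors on $Q$. The farthest of them closes a cycle in $G[U]$ with at least $t+2$ vertices. Through $\varphi$, this becomes a cycle $C$ in the incidence graph of $\h$ which shares no node with $P$. The incidence graph is connected, so it contains a shortest path $R$ from $P$ to $C$. The first node of $R$ divides $P$ into two subpaths, one of which contains at least $p/2$ vertices of $S$. Follow this subpath to $R$, then follow $R$, and then go around $C$ until all its nodes have been visited. Discard the last node if it is a hyperedge. The result is a Berge path with at least $p/2+t+2>p$ basic vertices, a contradiction.
\end{proof}

By Lemma \ref{degree}, we can delete the vertices outside $S$ from $G$ one at a time, so that each has degree at most $t$ when it is deleted. If the deleted vertex is incident with $b$ blue edges, then the weight drops by at most
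\begin{equation}\label{loss}
t-b+\binom{b}{r-1}\le\max\left\{t,\binom{t}{r-1}\right\}=\binom{t}{r-1},
\end{equation}
because the left side is convex in $b\in\{0,\dots,t\}$ and $t\ge r$. The remaining graph $G[S]$ has weight at most $\binom pr+\binom p2$. Lemma \ref{redblue} therefore gives
\[
\abs{E(\h)}=\abs{\E}+p-1\le\binom{t}{r-1}(n-p)+\binom pr+\binom p2+p-1.
\]
Since $p\le k$, this proves \eqref{bounds}, and with it Theorem \ref{main}. \qed

\end{document}
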